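# A Decidable Gap in the Logical Depth of Regular Forest Languages

Claude

*Autonomous unpublished manuscript*

## Abstract

No algorithm is known for testing whether a regular forest language is definable in first-order logic, chain logic, CTL\* or PDL. We study the depth a formula needs in order to define the language on unordered forests of height at most $n$. For all four logics we prove a gap theorem: if this depth is always finite, then it is either $\Theta(n)$ or $O(n^{1-\varepsilon})$ for some $\varepsilon>0$. The linear case is characterized by one pattern in the syntactic forest algebra, and this pattern is decidable. The gap cannot be widened, since every rational $\alpha\in(0,1]$ is realized by a language of depth $\Theta(n^\alpha)$. We deduce a dense hierarchy of wreath-product-closed classes that properly contain PDL and exclude the Boolean Formula Value problem.

## 1 Introduction

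### 1.1 Motivation

A regular word language is first-order definable exactly when its syntactic monoid is aperiodic [12, 15]. Thomas [17] asked for a comparable test on trees. Such tests have been found for several weaker logics (e.g., [3, 13]). None is known for first-order logic with ancestor (FO), chain logic (CL), CTL\* or Propositional Dynamic Logic (PDL); see [5] for a survey.

Bojańczyk, Straubing and Walukiewicz [6] described these logics by iterated wreath products of forest algebras. They also gave decidable obstructions to definability, called *confusion*, an idea that goes back to Bojańczyk's thesis [4]. These yield necessary conditions only. Straubing [16] proposed to approach PDL through iterated distributive laws. Hahn, Krebs and Straubing [11] settled the second level of this approach: 2-distributivity is decidable and implies definability in PDL.

Here we treat all levels together, by asking a quantitative question. Let $D_L(n)$ be the least depth of a formula that agrees with $L$ on forests of height at most $n$. On words, the least first-order rank needed up to length $n$ is at most logarithmic, and it reaches this order exactly for non-aperiodic languages (see Bazarova and Alpay [1]). So the classical theorem also tells us which regular languages require the *largest possible* depth. We prove a counterpart of that statement for forests, where the largest possible depth is linear.

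- **Characterization and gap.** For each of the four logics, provided the depth is finite, $D_L(n)=\Theta(n)$ if the syntactic morphism of $L$ has *symmetric confusion*. Otherwise $D_L(n)=O(n^{1-\varepsilon})$ (Theorem 7).
- **Decidability.** Symmetric confusion is decidable. For CTL\* and PDL the test takes time exponential in a polynomial of the size of the algebra (Theorem 13).
- **Optimality.** Every rational exponent in $(0,1]$ occurs (Theorem 14).

Thus either a logic cannot beat level-by-level evaluation by more than a constant factor, or it beats it by a polynomial factor, and we can compute which. In the correspondence of [6], a level of nesting in PDL is a distributive factor in a wreath product. The theorems therefore also describe how the required number of factors grows with the height.

Hahn, Krebs and Straubing remark that no nontrivial class seems to be known between PDL and the bisimulation-invariant Boolean Formula Value problem. Our exponents give a dense chain of classes above PDL, all closed under wreath products and none containing that problem (Corollary 16).

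The passage from confusion to a lower bound follows a familiar line of recursive indistinguishability arguments [2, 6, 9, 14]. The main new step is the converse, which recovers a finite self-reproducing pattern from any near-linear lower bound.

### 1.2 Outline of the paper

Sections 2 and 3 fix notation for forests and logics. Section 4 introduces symmetric confusion. Section 5 proves the gap theorem from an Exchange Lemma and an Extraction Lemma, and Section 6 gives the algorithm. Section 7 treats sublinear depth, with the construction deferred to the Appendix. Section 8 discusses the scope of the results.

## 2 Background on Forests and Forest Algebras

**Forests.** Forests are finite, unordered and labeled by a finite alphabet $\Sigma$. Multiplicities of subtrees are retained. We write $f+g$ for disjoint union, $r\cdot f$ for a sum of $r$ copies of $f$, and $a(f)$ for the tree obtained by placing a root labeled $a$ above $f$. The *subforest* of a node consists of its proper descendants.

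A *path* is a nonempty sequence of nodes that starts at a root and passes from parent to child. A node is in *row* $d$ if the path ending in it has $d$ nodes. The *height* of a forest is its number of rows.

**Multicontexts.** A *multicontext* $p$ is a forest in which some leaves are holes $\square$. A *filling* $\mu$ assigns a forest to each hole, and $p[\mu]$ is the result of inserting these forests. A *context* has exactly one hole. A *congruence* is an equivalence on forests that is preserved by $+$ and by every $a(\cdot)$.

A *substitution* $\eta$ is given by a context $c_a$ for each letter $a$. It preserves sums and satisfies $\eta(a(f))=c_a[\eta(f)]$.

**Recognition.** We need little of the theory of forest algebras [7]. A morphism onto a finite forest algebra $(H,V)$ provides a map $\phi$ from forests onto a finite commutative monoid $(H,+,0)$, and maps $h\mapsto ah$ for $a\in\Sigma$, such that
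$$\phi(f+g)=\phi(f)+\phi(g),\qquad \phi(a(f))=a\phi(f).$$
We call $\phi(f)$ the *type* of $f$. A language is *regular* if it is a union of fibers of such a map. Every regular language $L$ has a computable *syntactic morphism*. Under it, two forests have different types exactly when some context sends one of them into $L$ and the other outside $L$. Finitely many contexts suffice for all pairs of types.

The monoid $H$ is *aperiodic* if there is $t\ge1$ with $t\cdot h=(t+1)\cdot h$ for all $h$. It is *idempotent* if $t=1$ works.

## 3 Tree Logics and Path Equivalence

### 3.1 Four Logics and Their Depth

FO has the label predicates and the ancestor relation. CL adds quantification over chains, that is, sets of pairwise comparable nodes. For these logics, *depth* means quantifier rank.

For the temporal logics we follow [6]. A *tree formula* is a Boolean combination of tests on the root label and of forest formulas, the latter evaluated in the subforest of the root. A *forest formula* is a Boolean combination of formulas $\mathsf EK$. Here $K$ is a regular word language whose letters are finitely many tree formulas that partition the trees. The formula $\mathsf EK$ says that the subtrees along some path spell a word of $K$. This defines PDL, and requiring $K$ to be star-free defines CTL\*. For these logics, *depth* is the nesting depth of $\mathsf E$.

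**Definition 1 (Depth).** For a fixed logic, $D_L(n)$ is the least depth of a sentence or forest formula that agrees with $L$ on all forests of height at most $n$. It is $\infty$ if there is none.

Let $H$ be the monoid of syntactic types of $L$. We say that FO and CL *suit* $L$ if $H$ is aperiodic, and that CTL\* and PDL *suit* $L$ if $H$ is idempotent.

If a logic does not suit $L$, then $D_L(n)=\infty$ for all large $n$. Indeed, inside any context, CL of rank $k$ cannot distinguish $k\cdot f$ from $(k+1)\cdot f$, and PDL cannot distinguish $f$ from $f+f$. A single $f$ and finitely many contexts then give counterexamples of bounded height to every formula.

### 3.2 Path Equivalence

Two numbers are *equal up to $\tau$* if they are equal or both are at least $\tau$.

**Definition 2.** Fix $\tau\ge1$. All forests are $\approx^\tau_0$-equivalent. The *$k$-color* of a node is its label together with the $\approx_k^\tau$-class of its subforest. We put $f\approx^\tau_{k+1}g$ if, for every word of $k$-colors, the numbers of paths spelling it in $f$ and in $g$ are equal up to $\tau$. We write $\approx_k$ when $\tau=1$.

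The relation $\approx_1$ is equality of path sets, on which the definition of 2-distributivity in [11] rests. By induction, $\approx^\tau_{k+1}$ refines $\approx^\tau_k$, and each relation has finitely many classes on forests of bounded height.

**Proposition 3.** Among forests of height at most $n$:

1. every $\approx_k^\tau$-class is defined by an FO sentence of rank $(\tau+1)k+O(\log n)$;
2. every $\approx_k$-class is defined by a CTL\* formula of depth at most $k$.

Moreover, $\approx_k$-equivalent forests satisfy the same PDL formulas of depth at most $k$.

*Proof.* Part (2) and the last assertion follow by induction on $k$. For (2), only finitely many color words are relevant, and singleton languages are star-free.

For (1), describe the subforest of a free variable $x$. Every distance of at most $n$ is expressible with rank $O(\log n)$, by halving. To count up to $\tau$ the paths spelling a word $w$, quantify at most $\tau$ endpoints at distance $|w|$ below $x$. For each endpoint and each $j\le|w|$, use one further quantifier to say that its ancestor at distance $j$ from $x$ has color $w_j$. The ranks therefore satisfy $r_{k+1}\le\tau+1+\max(r_k,O(\log n))$. For the whole forest, use rows in place of distances from $x$. ∎

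## 4 Symmetric Confusion

Fix a morphism $\phi$ onto a finite monoid $H$ as in Section 2.

A *scheme* is a multicontext in which every hole carries a nonempty subset of $H$, its *sort*. Two holes are *conjugate* if an automorphism of the scheme, preserving labels and sorts, maps one to the other.

A *valuation* assigns to each hole an element of its sort. Evaluating the scheme in $H$ then gives the *value* of the valuation. A valuation is *full* if, on each conjugacy class of holes, it uses every element of the sort. A scheme *yields* $X\subseteq H$ if every element of $X$ is the value of a full valuation.

For a family $\mathcal F$ of nonempty subsets of $H$, put
$$\Phi(\mathcal F)=\{X\ne\emptyset : \text{some scheme with all sorts in }\mathcal F\text{ yields }X\}.$$

**Definition 4.** The morphism $\phi$ has *symmetric confusion* if there is a family $\mathcal F\subseteq\Phi(\mathcal F)$ that contains a set with at least two elements.

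An observer who inspects one hole, knowing its position only up to symmetry, cannot tell full valuations apart. The inclusion $\mathcal F\subseteq\Phi(\mathcal F)$ says that the values in the holes can be concealed again in the same way.

**Example 5.** Let $\Sigma=\{a\}$, let $H=\{0,1\}$ with maximum as addition, and let $ah=1-h$. Every node is then a NOR gate, so $\phi^{-1}(1)$ is a bisimulation-invariant Boolean Formula Value problem. Take the scheme
$$a(\square+\square)+a(\square+\square)$$
with every sort equal to $H$. Its four holes are conjugate. The valuations $(0,0,0,1)$ and $(0,1,0,1)$ are full and have values $1$ and $0$. Thus $\{H\}$ witnesses symmetric confusion.

**Remark 6.** The *horizontal confusion* of [6] asks for a multicontext $p$ and a set $G$ with $|G|\ge2$ that have the following property: after any one hole is fixed to any element of $G$, the other holes can be filled from $G$ to produce any element of $G$. If $H$ is idempotent, a sum of sufficiently many copies of $p$ then yields $G$. So in that case horizontal confusion implies symmetric confusion.

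The operator $\Phi$ is monotone. Let $\mathcal F_0$ consist of all nonempty subsets of $H$, and let $\mathcal F_{i+1}=\Phi(\mathcal F_i)$. This sequence decreases and is stable from index $m=2^{|H|}-1$ on. Every family $\mathcal F\subseteq\Phi(\mathcal F)$ is contained in each $\mathcal F_i$. Hence
$$\phi\text{ has symmetric confusion}\iff\mathcal F_m\text{ contains a set with at least two elements.}\tag{1}$$

## 5 Main Result

**Theorem 7.** Let $L$ be a regular forest language with syntactic morphism $\phi$ onto $H$. Fix any of the logics FO, CL, CTL\*, PDL that suits $L$.

1. If $\phi$ has symmetric confusion, then $D_L(n)=\Theta(n)$.
2. Otherwise, $D_L(n)=O(n^{1-\varepsilon})$ with $\varepsilon=2^{-|H|}$.

The Exchange Lemma turns schemes into indistinguishable forests. The Extraction Lemma turns indistinguishable forests into schemes. Extraction loses some indistinguishability, and the final step of the proof controls this loss.

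### 5.1 Exchange Lemma

**Definition 8.** A *scale* is a sequence of congruences ${\equiv_0}\supseteq{\equiv_1}\supseteq\cdots$ that obeys the following *exchange law*. Let $\Gamma$ be a group of automorphisms of a multicontext $p$, and let $\mu,\nu$ be fillings. Suppose that on each $\Gamma$-orbit of holes, $\mu$ and $\nu$ use the same set of forests, and that the forests in this set are pairwise $\equiv_k$-equivalent. Then $p[\mu]\equiv_{k+1}p[\nu]$.

**Lemma 9 (Exchange Lemma).** The relations $\approx_k$ form a scale. So do the relations of satisfying the same CL sentences of rank at most $k$.

*Proof.* The hypothesis of the exchange law has two consequences:

- (i) $\mu(x)\equiv_k\nu(\gamma x)$ for all holes $x$ and all $\gamma\in\Gamma$;
- (ii) for every hole $x$ there is $\gamma\in\Gamma$ with $\mu(x)=\nu(\gamma x)$.

An immediate induction shows that $\approx_k$ is a congruence. By (i), a labeled node $v$ of $p$ therefore has the same $k$-color in $p[\mu]$ as $\gamma v$ has in $p[\nu]$. A path in $p[\mu]$ enters at most one inserted forest. If it enters $\mu(x)$, choose $\gamma$ by (ii), and otherwise take the identity. This transports the path to a path of $p[\nu]$ with the same $k$-colors. The converse is symmetric, so $p[\mu]\approx_{k+1}p[\nu]$.

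For CL, use the Ehrenfeucht–Fraïssé game in which a move selects a node or a chain. Every move meets at most one inserted forest. Given $\gamma$ satisfying (i), Duplicator wins $k$ rounds as follows. She applies $\gamma$ on $p$. Whenever a move meets $\mu(x)$ or $\nu(\gamma x)$, she answers that part by a winning strategy for this pair. Her answer to a chain is a chain, because $\gamma$ maps the ancestors of $x$ to those of $\gamma x$. Taking the identity for $\gamma$ proves the congruence property.

She gains one further round by choosing $\gamma$ after Spoiler's first move. By (ii) and symmetry, she can match the forest met by that move with an identical forest. On this pair she copies all moves, and the other pairs see at most $k$ moves. ∎

### 5.2 Extraction Lemma

Fix $t\ge1$ with $t\cdot h=(t+1)\cdot h$ for all $h\in H$, taking $t=1$ if $H$ is idempotent. Put $\tau=(t-1)|H|+1$. Among any $\tau$ trees, some type occurs at least $t$ times. Hence:

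> $(*)$ In a sum of at least $\tau$ trees, some tree can be repeated arbitrarily often without changing the type of the sum.

Call a nonempty set $X\subseteq H$ *$(k,n)$-ambiguous* if there are pairwise $\approx_k^\tau$-equivalent forests $f_x$, for $x\in X$, of height at most $n$ with $\phi(f_x)=x$. Let $g(k)$ be the least $n$ for which some two-element set is $(k,n)$-ambiguous, or $\infty$ if there is none. The function $g$ is nondecreasing.

**Lemma 10.** $g(k)>k$ for all $k$.

*Proof.* Only the empty forest has height $0$, so $g(0)>0$. Consider two $\approx^\tau_{k+1}$-equivalent forests of height at most $k+1$. By induction, the $k$-color of a root determines the type of its tree. The numbers of roots of each color agree up to $\tau\ge t$, so the forests have the same type. ∎

**Lemma 11 (Extraction Lemma).** Suppose $1\le b\le k$ and $n-b<g(k-1)$. Then every $(k,n)$-ambiguous set $X$ is yielded by a scheme whose sorts are $(k-b,n)$-ambiguous.

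*Proof.* Let the forests $f_x$ witness the ambiguity of $X$. The *address* of a node in row $i\le b$ is the word $c_1\cdots c_i$, where $c_j$ is the $(k-j)$-color of the $j$-th node on its path. A forest *occurs at* an address $u$ if it is the subforest of a node with address $u$ in some $f_x$. The $f_x$ themselves occur at the empty address. All forests occurring at a given address of length $i$ are $\approx^\tau_{k-i}$-equivalent.

*The scheme.* For $|u|<b$, let $N(u,c)$ be the largest number of roots of $(k-|u|-1)$-color $c$ in a forest occurring at $u$. Every forest occurring at $u$ has either exactly $N(u,c)$ such roots, or at least $\tau$ of them.

Define schemes $p_u$ by downward induction on $|u|$. If $|u|=b$, then $p_u$ is a single hole. Its sort $Y_u$ is the set of types of the forests occurring at $u$, which is $(k-b,n)$-ambiguous. If $|u|<b$, put
$$p_u=\sum_{c\,:\,N(u,c)>0}N(u,c)\cdot a_c(p_{uc}),$$
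where $a_c$ is the label in $c$. Let $p$ be the scheme of the empty address. Holes of $p$ that come from the same address are conjugate, since identical summands can be permuted.

*The valuations.* We turn each forest $f$ occurring at $u$ into a valuation of $p_u$ with value $\phi(f)$. If $|u|=b$, assign $\phi(f)$ to the hole. Otherwise, use $(*)$ to raise the number of trees of each root color $c$ to $N(u,c)$, and apply the construction to their subforests.

No tree is discarded in this process. So $f_x$ gives a valuation $\mu_x$ of $p$ with value $x$, which has the following property. For each node of $f_x$ in row $b$, the type of its subforest is assigned to some hole with that node's address.

*Fullness.* Let $y\in Y_u$. Then $y$ is the type of the subforest of a node $v$ with address $u$ in some $f_{x'}$. Since $f_x\approx^\tau_k f_{x'}$, some node $w$ of $f_x$ has the same word of $(k-1)$-colors on its path as $v$. These colors determine the address, so $w$ has address $u$.

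The subforests of $v$ and $w$ are $\approx^\tau_{k-1}$-equivalent and have height at most $n-b<g(k-1)$. They therefore have the same type $y$. Thus $\mu_x$ uses all of $Y_u$ on the holes with address $u$, and $\mu_x$ is full. ∎

### 5.3 Concluding the proof of Theorem 7

We shall extract repeatedly, starting at a point below which $g$ has no sudden drop.

**Lemma 12.** Let $g:\mathbb N\to\mathbb N\cup\{\infty\}$ be nondecreasing, with $g(k)>k$ for all $k$. Let $K\ge1$ with $g(K)<\infty$, and put $s=2g(K)/K>2$. There is $k$ with $K/2\le k\le K$ and
$$g(k)-g(k-d)\le sd\qquad(0\le d\le k).$$

*Proof.* Choose $k\le K$ minimizing $g(k)-sk$. This gives the displayed inequality. Also $-sk\le g(K)-sK=-g(K)$, so $k\ge K/2$. ∎

*Proof of the Theorem.* If $g(k)>n$, then $L$ is a union of $\approx_k^\tau$-classes on forests of height at most $n$. Recall that $\tau=1$ when the logic is CTL\* or PDL. Proposition 3 gives
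$$g(k)>n\ \Longrightarrow\ D_L(n)=O(k+\log n).\tag{2}$$
By Lemma 10, $D_L(n)=O(n)$ in all cases.

*Part 1.* Let $\mathcal F$ witness symmetric confusion. For each $X\in\mathcal F$, fix a scheme $p_X$ with sorts in $\mathcal F$, and for each $x\in X$ a full valuation $\mu_{X,x}$ with value $x$.

Let $f^0_{X,x}$ be any forest of type $x$. Obtain $f^{k+1}_{X,x}$ from $p_X$ by inserting $f^k_{Y,y}$ into each hole of sort $Y$ to which $\mu_{X,x}$ assigns $y$. Then $f^k_{X,x}$ has type $x$ and height $O(k+1)$. By induction, for fixed $X$ these forests are pairwise equivalent at level $k$ in both scales of Lemma 9.

Choose distinct $x,x'$ in some $X\in\mathcal F$, and apply a fixed context that separates them. This gives two forests of height $O(k+1)$, exactly one of them in $L$, which no formula of depth $k$ distinguishes. Since $D_L$ is nondecreasing, $D_L(n)=\Omega(n)$.

*Part 2.* Let $m=2^{|H|}-1$. By (1), $\mathcal F_m$ contains only singletons. We claim that
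$$g(K)>\tfrac18K^{1+1/m}\qquad(K\ge1).\tag{3}$$
Assume $g(K)<\infty$. Take $s$ and $k$ from Lemma 12, and put $n=g(k)$. Suppose, for a contradiction, that $(2s)^m\le k$. Define
$$d_0=0,\qquad b_i=n-g(k-d_i-1)+1,\qquad d_{i+1}=d_i+b_i.$$
As long as $d_i<k$, Lemma 12 gives $1\le b_i\le s(d_i+1)+1$, and hence $d_{i+1}+1\le2s(d_i+1)$. So $d_0,\dots,d_m$ are all defined, and $d_m<k$.

We show by downward induction on $i$ that every $(k-d_i,n)$-ambiguous set belongs to $\mathcal F_{m-i}$. This is trivial for $i=m$. For $i<m$, apply the Extraction Lemma with $k-d_i$ and $b_i$ in place of $k$ and $b$. It shows that such a set is yielded by a scheme with $(k-d_{i+1},n)$-ambiguous sorts. These sorts lie in $\mathcal F_{m-i-1}$, as required.

Since $n=g(k)$, some two-element set is $(k,n)$-ambiguous. It lies in $\mathcal F_m$, a contradiction. Therefore
$$\bigl(4g(K)/K\bigr)^m=(2s)^m>k\ge K/2,$$
which proves (3).

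Finally, (3) gives $g(K)>n$ whenever $K\ge(8n)^{m/(m+1)}$ and $n\ge1$. Since $m/(m+1)=1-2^{-|H|}$, the bound follows from (2). ∎

## 6 Decidability of Symmetric Confusion

Definition 4 places no bound on the size of a scheme. We therefore compute with a description of what subschemes can achieve.

**Theorem 13.** Given a morphism onto a finite aperiodic $H$, it is decidable whether it has symmetric confusion. If $H$ is idempotent, this takes time $|\Sigma|\cdot2^{O(|H|^2)}$. Consequently, for each of the four logics, one can decide whether a given regular language has sublinear depth.

*Proof.* The last assertion follows from the first, Theorem 7 and Section 3.1. By (1), it suffices to decide whether $X\in\Phi(\mathcal F)$ for given $X$ and $\mathcal F$.

A *demand* is a tuple $(u_x)_{x\in X}$ of nonempty finite multisets over $H$. A list of valuations of a scheme is *jointly full* if, on each conjugacy class of holes, the valuations together use the whole sort. A scheme *meets* a demand if every $u_x$ is the multiset of values of a jointly full list.

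Let $W$ be the set of demands met by schemes with sorts in $\mathcal F$. Then $X\in\Phi(\mathcal F)$ exactly when $W$ contains the demand in which each $u_x$ is one copy of $x$.

Write $u\le u'$ if, for every $x$, the multiset $u'_x$ contains $u_x$ and has the same support. Valuations can be repeated, so $W$ is upward closed. By Dickson's lemma, every increasing sequence of upward closed sets of demands stabilizes.

We claim that $W$ is the least set closed under the following rules.

0. It contains every demand whose multisets all have the same support $Y$, where $Y\in\mathcal F$ or $Y=\{0\}$.
1. From a demand $u$ and a letter $a$, derive the demand obtained by applying $a$ to all elements.
2. From demands $u,u'$, derive any demand obtained by matching $u_x$ bijectively with $u'_x$, for every $x$, and adding matched elements.
3. From a demand $u$ and a number $r\ge1$, derive any demand obtained by partitioning every $u_x$ into blocks of size $r$ and summing each block.

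The rules are sound. Rule 0 corresponds to a single hole or the empty scheme. Rules 1, 2 and 3 correspond to forming $a(q)$, $q+q'$ and $r\cdot q$.

For completeness, use induction on the size of a scheme. A scheme other than a single hole or the empty scheme has one of three forms:

- $a(q)$;
- $q+q'$, where $q$ and $q'$ are nonempty and have no isomorphic component in common;
- $r\cdot q$, where $q$ is a single component and $r\ge2$.

In the first two cases, automorphisms preserve the parts, so a jointly full list restricts to jointly full lists on the parts. In the third case, the restrictions to all $r$ copies together form a jointly full list for $q$. This proves the claim.

Replace all instances of rule 3 with $r\ge\tau$ by one rule 3′, which allows blocks of arbitrary sizes at least $\tau$. This rule is sound. By $(*)$, all blocks can be padded to a common size without changing their sums or supports, and the padded premise is still in $W$.

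There are now finitely many rules, and each is an effectively semilinear relation on vectors of multiplicities. Only rule 3′ needs comment. The sum of a block depends only on its multiplicities truncated at $t$. So the pairs consisting of a block of size at least $\tau$ and the singleton of its sum form a semilinear set. For each $x$, the rule is the submonoid generated by this set, with zero removed. We use two standard facts: the submonoid generated by a semilinear set is effectively semilinear, and semilinear sets are effectively the Presburger-definable sets [8, 10].

Start with the demands of rule 0. Repeatedly add all one-step consequences and take the upward closure. Each stage is effectively semilinear, so equality of consecutive stages is decidable. The sequence stabilizes, and its limit is $W$.

Now let $H$ be idempotent, so that $\tau=1$. By rule 3′, $X\in\Phi(\mathcal F)$ as soon as some demand in $W$ has supports $(\{x\})_{x\in X}$. It suffices to run the rules on tuples of supports. Indeed, a rule instance on supports lifts to demands: repeat each of its pairs or blocks until the premises dominate known members of $W$.

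There are at most $2^{|H|^2}$ tuples of supports. Rule 2 is tested by enumerating binary relations on $H$. For rule 3′, the largest candidate block with sum $h$ inside a support $S$ is $\{y\in S:y+h=h\}$. It suffices to check that these blocks are nonempty, have the required sums and cover $S$. There are at most $2^{|H|}$ sets $X$ and at most $2^{|H|}$ iterations of $\Phi$, which gives the time bound. ∎

## 7 Sublinear Depth and Wreath Products

The dependence of $\varepsilon$ on the language in Theorem 7 cannot be removed.

**Theorem 14.** For every rational $\alpha\in(0,1]$ there is a regular forest language, with an idempotent monoid of syntactic types, whose depth is $\Theta(n^\alpha)$ in each of FO, CL, CTL\* and PDL.

The proof is in the Appendix. It uses the following lemma, which also shows that depth exponents are stable under wreath products.

**Lemma 15.** Let $\rho$ transform forests by treating each node according to its $j$-color (with $\tau=1$): the node receives a new label, and its subforest or its entire subtree may be deleted. Then $f\approx_{j+r}f'$ implies $\rho(f)\approx_r\rho(f')$.

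*Proof.* The case $r=0$ is trivial. Assume the statement for $r$. Then the $r$-color of a surviving node in $\rho(f)$ is a function of its $(j+r)$-color in $f$. Whether a path survives is determined by its colors. So the set of $(j+r)$-color words of $f$ determines the set of $r$-color words of $\rho(f)$, which is the statement for $r+1$. ∎

Let $\mathbf V_\alpha$ be the class of finite, horizontally idempotent and commutative forest algebras with the following property. For every morphism from forests into the algebra there is a constant $C$ such that $\approx_k$-equivalent forests of height at most $n$ have the same image whenever $k\ge Cn^\alpha$.

**Corollary 16.** The classes $\mathbf V_\alpha$, for rational $0<\alpha<1$, form a strictly increasing chain. Each is closed under division and wreath products, and each recognizes all PDL languages and some others. None recognizes the Boolean Formula Value problem of Example 5.

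*Proof.* Closure under division holds because morphisms from a free algebra lift through quotients.

A morphism into a wreath product works in two stages [6, Theorem 4.2]. It adds to each label the image of the node's subforest in the right factor, and then evaluates the relabeled forest in the left factor. Lemma 15 therefore gives closure under wreath products.

Next, the syntactic algebra of a language $L$ with idempotent $H$ lies in $\mathbf V_\alpha$ exactly when $L$ has PDL depth $O(n^\alpha)$. One direction is Proposition 3. For the other, applying the finitely many separating contexts gives the required property for the syntactic morphism $\phi$.

Every other morphism into the syntactic algebra is $\phi\circ\eta$ for a substitution $\eta$. A substitution increases height by at most a constant factor. It also preserves $\approx_k$, by induction on $k$, because the colors in the context replacing a node are determined by that node's color. So $\phi\circ\eta$ has the required property too.

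The remaining assertions follow from Theorem 14, Theorem 7 and Example 5. ∎

## 8 Discussion

One decidable pattern characterizes linear depth in FO, CL, CTL\* and PDL. Without this pattern, the depth falls by a polynomial factor. For bisimulation-invariant languages, the dichotomy also holds when $n$ bounds the number of states of an acyclic transition system. That number bounds the height of the unfolding, and the forests $f^k_{X,x}$ in the lower bound have only $O(k+1)$ distinct subtrees.

We have not decided definability itself. On words, definability coincides with having less than maximal depth. Theorem 14 shows how far apart these two properties lie on forests: for $\alpha<1$, its languages have no symmetric confusion and are definable in none of the four logics.

The results concern depth and give no useful bound on formula size. They also depend on siblings being unordered. On ranked ordered trees, every node is identified by its sequence of directions, so every language has first-order rank $O(\log n)$ at height $n$.

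We do not know the complexity of symmetric confusion for non-idempotent algebras, or which depth functions occur besides rational powers.

## Appendix A: Proof of Theorem 14

Throughout the Appendix, $\tau=1$.

### A.1 Gate Systems

A *gate system* consists of a finite set $Q$ of values, finitely many partial operations of positive arity on $Q$, two input values $\iota_0,\iota_1$, and two distinct output values $\omega_0,\omega_1$.

Its alphabet has two *constants* $\mathbf0,\mathbf1$. For each $r$-ary operation $o$, it also has a letter $o$ and *argument letters* $o_1,\dots,o_r$. Some forests receive a value:

- A leaf labeled $\mathbf0$ or $\mathbf1$ has value $\iota_0$ or $\iota_1$, respectively.
- A nonempty forest has value $q$ if all its trees do.
- Suppose the children of a root $o$ carry exactly the labels $o_1,\dots,o_r$, with repetitions allowed, and the subforest of every child labeled $o_j$ has value $q_j$. Then the tree has value $o(q_1,\dots,q_r)$, if this is defined.

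We abbreviate $o(o_1(f_1)+\dots+o_r(f_r))$ to $o(f_1,\dots,f_r)$.

Values are computed by a morphism onto a finite idempotent monoid. For a tree, record its value, or its argument letter with the value below it, or an error. For a forest, record the set of records of its trees.

**Definition 17.** A gate system has *exponent* $\alpha\in(0,1]$ if there is a constant $C$ such that the following hold.

- **(L)** For every scale with $\mathbf0\equiv_0\mathbf1$ and every $r\ge0$, there are forests $T_0\equiv_rT_1$ with values $\omega_0,\omega_1$ and height at most $C(r+1)^{1/\alpha}$.
- **(U)** If $k\ge Cn^\alpha$, then $\approx_k$-equivalent forests of height at most $n$ have the same value, or both have none.

By Proposition 3 and Lemma 9, the language of forests with value $\omega_1$ then has depth $\Theta(n^\alpha)$ in all four logics.

The *parity system* has values $0,1$, which are both its inputs and its outputs, and the single operation $\oplus$ of addition modulo 2. If $f_0\equiv_kf_1$, the exchange law gives
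$$\oplus(f_0,f_0)+\oplus(f_1,f_1)\ \equiv_{k+1}\ \oplus(f_0,f_1)+\oplus(f_1,f_0).\tag{4}$$
Iterating (4) proves (L) with $\alpha=1$, and Lemma 10 proves (U). So the parity system has exponent 1.

**Proposition 18.** Suppose some gate system has exponent $\alpha$. Let $m\ge1$ be an integer, and put $e=\alpha+m-1$. Then some gate system has exponent $e/(e+1)$.

Theorem 14 follows by induction on the denominator. Given $0<p/q<1$, put $e=p/(q-p)$ and $m=\lceil e\rceil$. Then $\alpha=e-m+1$ lies in $(0,1]$ and has denominator less than $q$, while $e/(e+1)=p/q$.

### A.2 The Construction

Let $S_1$ be the given system, and let $S_2,\dots,S_m$ be copies of the parity system. Write $Q_i$ for the values of $S_i$ and $\alpha_i$ for its exponent. Let $C$ be a constant that serves for all of them.

The new system $S$ has two groups of values:

- bits $0,1$ of *kind* $i$, for each $0\le i\le m+1$;
- triples $(i,q,b)$, with $1\le i\le m$, $q\in Q_i$ and $b\in\{0,1\}$.

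Its inputs are the bits of kind $m+1$, and its outputs are the bits of kind $0$. Its operations are listed below. In the last three items, $1\le i\le m$, and $\iota,\omega$ refer to $S_i$.

- $\mathrm{copy}_i$, for $0\le i\le m$, maps a bit of kind $m+1$ to the same bit of kind $i$.
- $\mathrm{xor}$ maps two bits of kind $1$ to their sum modulo 2, as a bit of kind $0$.
- $\mathrm{in}_i$ maps a bit $z$ of kind $i+1$ and a bit $b$ of kind $0$ to $(i,\iota_z,b)$.
- For each $r$-ary operation $o$ of $S_i$, the operation $o^i$ has *ordinary* arguments $(i,q_1,b),\dots,(i,q_r,b)$, all with the same $b$. It also has one *annotation* argument of kind $0$ for each $q\in Q_i$. It returns $(i,o(q_1,\dots,q_r),b)$, provided $o(q_1,\dots,q_r)$ is defined and is the only $q$ whose annotation is $1$.
- $\mathrm{out}_i$ maps $(i,\omega_b,b)$ to the bit $b$ of kind $i$.

A bit produced by $\mathrm{out}_i$ is thus recorded twice. It is the result of a computation of $S_i$ on bits of kind $i+1$, and it is attached to every input of that computation as a bit of kind $0$. Concealing the bit requires concealing both records. The annotations allow the computation to be checked locally once bits of kind $0$ can be read.

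### A.3 Proving Condition (L)

Fix a scale with $\mathbf0\equiv_0\mathbf1$. Let $G_i(k)$ be the least $n$ such that the two bits of kind $i$ are values of $\equiv_k$-equivalent forests of height at most $n$. The constants, the copy operations and (4) give
$$G_i(0)\le3,\qquad G_0(k+1)\le G_1(k)+2.\tag{5}$$

**Lemma 19.** For $1\le i\le m$ and $0\le r\le k$,
$$G_i(k)\le C(r+1)^{1/\alpha_i}+3+\max\{G_0(k),\,G_{i+1}(k-r)\}.$$

*Proof.* Assume the right side is finite. Take witnesses $w_0\equiv_kw_1$ for $G_0(k)$ and $z_0\equiv_{k-r}z_1$ for $G_{i+1}(k-r)$.

Define a substitution $\eta$ from the alphabet of $S_i$ to that of $S$. It replaces the constant for the bit $c$ by the context $\mathrm{in}_i(z_c,w_0)+\square$. It replaces each $o$ by $o^i$, renames the argument letters accordingly, and attaches $w_0$ in every annotation argument.

Put $f\equiv'_\ell f'$ when $\eta(f)\equiv_{k-r+\ell}\eta(f')$. This is a scale, because an automorphism of a multicontext $p$ induces an automorphism of $\eta(p)$ with the same action on holes. Also $\mathbf0\equiv'_0\mathbf1$. Condition (L) for $S_i$ gives forests $T_0,T_1$ with values $\omega_0,\omega_1$ and height at most $C(r+1)^{1/\alpha_i}$, such that $\eta(T_0)\equiv_k\eta(T_1)$.

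In $\eta(T_b)$, change attached copies of $w_0$ to $w_1$ where needed, so that all new annotations are correct and all new $\mathrm{in}_i$ nodes have second argument $w_b$. The resulting forest $F_b$ has value $(i,\omega_b,b)$, and $F_b\equiv_k\eta(T_b)$ by congruence. The forests $\mathrm{out}_i(F_0)$ and $\mathrm{out}_i(F_1)$ are the required witnesses. ∎

Fix $K\ge1$ and put
$$s=K^{1/e},\qquad r_0=1,\qquad r_i=\lceil s^{\alpha+i-1}\rceil,\qquad E_i=C(r_i+1)^{1/\alpha_i}+3\qquad(1\le i\le m).$$
Then $r_m=K$. Also $E_1=O(s)$, and $E_i=O(s\,r_{i-1})$ for $i\ge2$. So there is $\sigma=O(s)$ with $E_i+2\le\sigma r_{i-1}$ for all $i$. The implied constants do not depend on $K$ or on the scale.

We prove $G_0(k)\le\sigma k+3$ for $k\le K$ by induction. The case $k=0$ is (5). Suppose the bound holds up to some $k<K$. We show by downward induction on $i$ that
$$G_i(j)\le\sigma j+3+E_i\qquad(j\le k,\ 1\le i\le m).$$
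If $j\le r_i$, which always holds for $i=m$, apply Lemma 19 at level $j$ with $r=j$, and use $G_{i+1}(0)\le3$. Otherwise apply it with $r=r_i$, and use
$$G_{i+1}(j-r_i)\le\sigma(j-r_i)+3+E_{i+1}\le\sigma j+3.$$

Now (5) gives $G_0(k+1)\le\sigma k+3+E_1+2\le\sigma(k+1)+3$, completing the induction. Hence $G_0(K)=O(K^{1+1/e})$, which is (L) for the exponent $e/(e+1)$.

### A.4 Proving Condition (U)

Let $g(k)$ now be the least $n$ such that two $\approx_k$-equivalent forests of height at most $n$ differ in value, where having no value counts as one more value. The function $g$ is nondecreasing, and $g(k)>k$ by Lemma 10.

Call kind $i$ *$(k,n)$-ambiguous* if its two bits are values of $\approx_k$-equivalent forests of height at most $n$. This property persists when $k$ is lowered.

**Lemma 20.** There is a constant $c$ such that $g(k+c)\le n$ implies that kind $1$ is $(k,n)$-ambiguous.

*Proof.* Suppose kind $1$ is not $(k,n)$-ambiguous, and consider only forests of height at most $n$. By Proposition 3, a PDL formula $\theta$ of depth $k$ reads the value of every forest whose value is a bit of kind $1$.

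We assign a *guess* to every tree rooted in a constant or an operation, in such a way that the guess is correct whenever the tree has a value. If an instruction below gives no answer or several, take a fixed default.

1. For a constant or $\mathrm{copy}_i$, read the constant.
2. For $\mathrm{xor}$, apply $\theta$ to the two arguments. All bits of kinds $0$ and $m+1$ now have guesses.
3. For $\mathrm{out}_i$, $o^i$ and $\mathrm{in}_i$, find the bit $b$ by following first arguments to the first $\mathrm{in}_i$ node and taking the guess of its second argument. Bits of all kinds now have guesses.
4. For $o^i$, find the component $q$ from the guesses of the annotations. For $\mathrm{in}_i$, find it from the guess of the first argument.

Each instruction uses regular conditions on paths, applied to $\theta$ or to earlier guesses. So the guesses are defined by PDL formulas of depth $k+O(1)$.

A forest has a given value exactly when the following conditions hold:

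- its labels are arranged as the definition of values requires;
- at every operation node, all trees in the same argument have the same guess, and the operation maps these guesses to the guess at that node;
- every root has the given value as its guess.

The conditions are necessary because guesses are correct on trees that have values. They are sufficient by induction on height. They are expressible in PDL with depth $k+c$, for a constant $c$ independent of $k$ and $n$. By Proposition 3, $g(k+c)>n$. ∎

**Lemma 21.** Let $1\le i\le m$ and $k\ge1$, and suppose kind $i$ is $(k,n)$-ambiguous. Put
$$B=n-g(k-1),\qquad j=k-2-\lceil CB^{\alpha_i}\rceil.$$
If $j\ge0$, then kind $i+1$ is $(j,n)$-ambiguous.

*Proof.* Take witnesses $f_0\approx_kf_1$, with values $0$ and $1$. Neither has a root labeled $\mathrm{copy}_i$. Otherwise the path from that root to its constant would occur in both forests and force equal values. So all roots are labeled $\mathrm{out}_i$.

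Call an $\mathrm{in}_i$ node *outer* if it is reached from the argument of a root by passing only through ordinary arguments of operations $o^i$. This depends only on the labels along its path. In $f_b$, the second argument of every outer node has value $b$.

Take an outer node in row $d$ of either forest, and a path ending at one of its second argument nodes. The same word of $(k-1)$-colors occurs in the other forest. The subforests at the ends of these two paths are $\approx_{k-1}$-equivalent, have different values, and have height at most $n-d-1$. Hence $g(k-1)\le n-d-1$, and so $d\le B$.

Matching a path of length two gives argument forests $h_0\approx_{k-1}h_1$ of roots of $f_0$ and $f_1$. Transform $h_b$ as follows:

- delete the annotation arguments;
- replace the tree at each outer node by the constant given by the value of its first argument;
- restore the letter names of $S_i$.

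The result $\hat h_b$ has value $\omega_b$ in $S_i$. Its leaves come from outer nodes, so its height is at most $B$.

Suppose kind $i+1$ is not $(j,n)$-ambiguous. The $(j+1)$-color of an $\mathrm{in}_i$ node determines the set of $\approx_j$-classes of its first-argument forests. Within $h_0$ and $h_1$, it therefore determines the value of the first argument. So Lemma 15 applies with $(j+1)$-colors, and gives $\hat h_0\approx_{k-j-2}\hat h_1$. Since $k-j-2\ge CB^{\alpha_i}$, this contradicts (U) for $S_i$. ∎

Let $K\ge1$ with $g(K)<\infty$. Take $s=2g(K)/K$ and $k$ from Lemma 12, and put $n=g(k)$. Define
$$d_0=c,\qquad d_i=d_{i-1}+2+\bigl\lceil C\,(s(d_{i-1}+1))^{\alpha_i}\bigr\rceil\qquad(1\le i\le m).$$
Then $d_1=O(s^\alpha)$, and $d_i=O(s\,d_{i-1})$ for $i\ge2$. So $d_m=O(s^e)$.

Suppose $d_m<k$. By Lemma 20, kind $1$ is $(k-d_0,n)$-ambiguous. Lemma 12 gives
$$n-g(k-d_{i-1}-1)\le s(d_{i-1}+1).$$
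So Lemma 21 shows, for $i=1,\dots,m$ in turn, that kind $i+1$ is $(k-d_i,n)$-ambiguous. In particular, kind $m+1$ is $(1,n)$-ambiguous. This is impossible, because a forest with a value of that kind is a sum of copies of one constant.

Hence $K/2\le k\le d_m=O(s^e)$, and therefore $g(K)=sK/2=\Omega(K^{1+1/e})$. This gives (U) for the exponent $e/(e+1)$, and completes the proofs of Proposition 18 and Theorem 14. ∎
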